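# The Full Linear Symmetry Group of the Generalized Yang–Baxter Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every invertible linear map that sends solutions of the constant $(d,l,m)$ generalized Yang–Baxter equation to solutions, for all $d\ge2$ and $1\le m<l$. If $s$ is the remainder of $l$ on division by $m$, these maps are generated by scalings, transposition, one reflection and a gauge action of $\mathrm{GL}(d^s)\times\mathrm{GL}(d^{m-s})$. The gauge group is strictly larger than the known $\mathrm{GL}(d^{\gcd(l,m)})$ whenever $m\nmid l$. No form is assumed for the map beyond linearity. The ordinary Yang–Baxter equation is included, and its familiar linear symmetries are shown to be complete in every dimension.

## 1 Introduction

The Yang–Baxter equation (YBE) underlies integrable spin chains and many representations of the braid group. Rowell, Zhang, Wu and Ge [1] introduced a version in which the $R$-matrix acts on several sites. Let $V=\mathbb C^d$ with $d\ge 2$, and let $1\le m<l$. The $(d,l,m)$ *generalized Yang–Baxter equation* (gYBE) for $R\in\operatorname{End}(V^{\otimes l})$ is

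$$R_1R_2R_1=R_2R_1R_2,\qquad R_1=R\otimes 1_V^{\otimes m},\quad R_2=1_V^{\otimes m}\otimes R. \tag{1.1}$$

The YBE is the case $l=2$, $m=1$.

Solutions are classified up to symmetry, as in Hietarinta's solution of the $4\times4$ problem [2]. For the gYBE, Chen [3] used scaling, inversion and a common change of basis on all sites. The closest work to ours is that of Padmanabhan, Maity, Sinha and Korepin [4]. They enlarged the gauge group to $\mathrm{GL}(d^r)$ with $r=\gcd(l,m)$. They also found a group $S_s\times S_{m-s}\times\mathbb Z_2$ of site permutations, where $s=l \bmod m$, and constructed twists that depend on the solution. They left open whether further symmetries exist. Martin and Rowell [5] have since compared several equivalence relations among solutions of the ordinary YBE.

We settle the question for linear transformations. Let $\mathcal Y$ be the set of solutions of (1.1), with singular solutions included as in [2, 4]. A *linear symmetry* is an invertible linear map $\Phi$ of $\operatorname{End}(V^{\otimes l})$ with $\Phi(\mathcal Y)\subseteq\mathcal Y$. We find new linear symmetries whenever $m\nmid l$, and we prove that the enlarged list is complete. We know of no earlier completeness theorem of this kind, even for the YBE.

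Section 2 constructs the symmetries and states the classification, Theorem 2.3. Section 3 studies linear spaces of solutions, which Section 4 uses to prove completeness. Section 5 gives an application, and Section 6 lists what remains open. The theorem does not classify nonlinear operations, such as inversion or twists that depend on $R$.

## 2 Continuous and Discrete Symmetries

Put $\mathcal H=V^{\otimes l}$ and write $l=qm+s$ with $0\le s<m$. We group the sites into blocks:

$$\mathcal H=A\otimes B\otimes A\otimes\cdots\otimes B\otimes A,\qquad A=V^{\otimes s},\quad B=V^{\otimes(m-s)}.$$

There are $q+1$ copies of $A$ and $q$ copies of $B$, and $A=\mathbb C$ when $s=0$. For vectors or operators $\alpha,\beta$ on $A,B$, set

$$Q(\alpha,\beta)=\alpha\otimes\beta\otimes\alpha\otimes\cdots\otimes\beta\otimes\alpha .$$

A shift by $m$ sites respects this pattern of blocks.

### 2.1 Unconstrained Continuous Symmetries

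For the YBE the gauge transformations are conjugations by $g\otimes g$. For the gYBE the two kinds of block can be transformed independently.

**Theorem 2.1 (Alternating gauge symmetries).** *For $g\in\mathrm{GL}(A)$ and $h\in\mathrm{GL}(B)$, the map $R\mapsto\tilde R=Q(g,h)RQ(g,h)^{-1}$ is a linear symmetry.*

**Proof.** The operator $Q(g,h)\otimes h\otimes g=g\otimes h\otimes Q(g,h)$ conjugates $R_1$ to $\tilde R_1$ and $R_2$ to $\tilde R_2$. ∎

The gauge transformations of [4] are those with $g=k^{\otimes s/r}$ and $h=k^{\otimes(m-s)/r}$ for a single $k\in\mathrm{GL}(d^r)$. For $(l,m)=(4,3)$, for example, they are $k^{\otimes4}$. Theorem 2.1 allows $g\otimes h\otimes g$ with any invertible two-site operator $h$.

### 2.2 Constrained Continuous Symmetries

We need one twist. For the YBE it is the conjugation by $1\otimes g$, discussed in [4] and called a Doikou–Smoktunowicz move in [5]. Let $x^{(j)}$ denote $x$ acting on the $j$-th copy of $A$.

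**Lemma 2.2 (Graded twist).** *If $R\in\mathcal Y$ commutes with $Q(g,1)$, where $g\in\mathrm{GL}(A)$, then its conjugate $\tilde R$ by $T=\prod_j(g^j)^{(j)}$ lies in $\mathcal Y$. The same holds for the $B$ blocks.*

**Proof.** Extend the product defining $T$ to $l+m$ sites. It acts as $T$ on the first $l$ sites and as $TQ(g,1)$ on the last $l$ sites. It therefore conjugates $R_i$ to $\tilde R_i$ for $i=1,2$. ∎

### 2.3 Discrete Symmetries

Transposition preserves (1.1). So does conjugation by the operator $J$ of [4], which reverses the order of the blocks and keeps the order of sites within each block. Indeed, block reversal on $l+m$ sites conjugates $R_1$ to $(JRJ)_2$ and $R_2$ to $(JRJ)_1$.

The permutations $S_s\times S_{m-s}$ of [4] need no separate treatment. They are the operators $Q(g,h)$ in which $g$ and $h$ permute the sites of a block.

**Theorem 2.3 (All linear symmetries of the gYBE).** *For $d\ge2$ and $1\le m<l$, the linear symmetries of the $(d,l,m)$-gYBE are exactly the maps*

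$$R\mapsto\kappa\,PRP^{-1}\quad\text{and}\quad R\mapsto\kappa\,PR^TP^{-1},\qquad P=Q(g,h)J^\epsilon, \tag{2.1}$$

*with $\kappa\in\mathbb C^\times$, $g\in\mathrm{GL}(d^s)$, $h\in\mathrm{GL}(d^{m-s})$ and $\epsilon\in\{0,1\}$. They form the group*

$$\mathbb C^\times\times\Big[\big(\mathrm{PGL}(d^s)\times\mathrm{PGL}(d^{m-s})\big)\rtimes\mathbb Z_2\Big]\times\mathbb Z_2 ,$$

*which has dimension $d^{2s}+d^{2(m-s)}-1$ and four connected components.*

The proof occupies the next two sections. We first show that a symmetry fixes the line through the identity. This forces it to preserve many idempotents, and hence many matrices of rank one. A classification of certain linear spaces of solutions then determines it.

## 3 Linear Spaces of Solutions

Put $E=V^{\otimes m}$ and $O=V^{\otimes(l-m)}$, so that $\mathcal H=E\otimes O=O\otimes E$. Tensor factors are written in the order of the sites. Let

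$$M=\dim E,\qquad n=\dim O,\qquad N=nM=\dim\mathcal H .$$

We have $N=4$ only for $(d,l,m)=(2,2,1)$, and in every other case $N-M>n$. Transposes and orthogonal complements refer to the standard bilinear form. "Generic" means outside a proper Zariski closed subset.

We use three elementary facts.

- **(F1)** $X_1=X_2$ only if $X$ is scalar. Iterating the equality moves $X$ to a disjoint set of sites.
- **(F2)** $u\otimes E\ne E\otimes u'$ for nonzero $u,u'\in O$. Only the first space is invariant under all operators on the last site.
- **(F3)** In a linear space consisting of product vectors, all factors but one are constant up to scale.

### 3.1 Periodic Tensors and Words

**Lemma 3.1 (Periodic tensors).** *Let $x$ be a vector or operator on $l$ sites. If $y\otimes x=x\otimes z\neq0$ with $y,z$ on $m$ sites, then $x$ is a multiple of some $Q(\alpha,\beta)$.*

**Proof.** Call $j$ a cut of a tensor if the tensor factorizes after site $j$. Both $0$ and $l$ are cuts of $x$. For $0\le j\le l-m$, the hypothesis shows that $j$ is a cut of $x$ if and only if $j+m$ is. Hence every block boundary is a cut, and $x$ is a product over the blocks. Comparing the two sides on sites $m+1,\dots,l$ shows that successive factors of the same type are proportional. ∎

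Call a nonzero $a\in\mathcal H$ *periodic* if $(a\otimes E)\cap(E\otimes a)\ne0$. This is a Zariski closed condition. By Lemma 3.1 and (F3), a linear space of periodic vectors can vary only in a block that occurs once, so its dimension is less than $M$. Thus **a generic vector in any subspace of dimension at least $M$ is not periodic.**

Any bases of $A$ and $B$ give a product basis of $\mathcal H$, whose elements we call *words*. Let $\Pi_w$ be the diagonal rank one idempotent of the word $w$. There are $M$ periodic words, namely $Q(\alpha,\beta)$ with $\alpha,\beta$ basis vectors. Every diagonal idempotent $\Pi$ is a solution, since $\Pi_1$ and $\Pi_2$ commute.

### 3.2 Rectangular Spaces

For subspaces $I,K\subseteq\mathcal H$, let

$$L(I,K)=\{X:\operatorname{im}X\subseteq I,\ XK=0\}=\operatorname{span}\{ab^T:a\in I,\ b\in K^\perp\}.$$

For nonzero $u\in O$, define

$$L_u=L(u\otimes E,\,E\otimes u),\qquad L'_u=L(E\otimes u,\,u\otimes E).$$

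If $X\in L_u$, then $\operatorname{im}X_2\subseteq E\otimes u\otimes E\subseteq\ker X_1$. So $X_1X_2=0$ and $L_u\subseteq\mathcal Y$. Conjugation by $J$ exchanges the two families, which are disjoint by (F2). If a word $w=u\otimes f=e\otimes u'$ is not periodic, then $u\neq u'$, so $\Pi_w\in L_u$.

Define a surjection $\mu:\operatorname{End}\mathcal H\to\operatorname{End}(A\otimes B)$ by

$$\mu(x_0\otimes y_1\otimes x_1\otimes\cdots\otimes y_q\otimes x_q)=(x_q\cdots x_0)\otimes(y_q\cdots y_1).$$

Equivalently,

$$\mu\big((u\otimes f)(e\otimes v)^T\big)=(v^Tu)\,\tilde fe^T, \tag{3.1}$$

where $\tilde f$ is $f\in B\otimes A$ with its blocks exchanged. Traceless rank one matrices span $\mathfrak{sl}(O)$, so

$$\ker\mu=\sum_uL_u .$$

Let $\mu'$ be defined with the products in the opposite order. The kernels of $\mu$ and $\mu'$ are distinct, and each map (2.1) preserves or exchanges them.

For $a,b\in\mathcal H$, define operators on $E$ by

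$$c(a,b)=(b^T\otimes1)(1\otimes a),\qquad c'(a,b)=(1\otimes b^T)(a\otimes1).$$

Direct multiplication gives

$$\begin{aligned}(ab^T)_1(a'b'^T)_2(a''b''^T)_1&=ab''^T\otimes c(a',b)\,c'(a'',b'),\\ (ab^T)_2(a'b'^T)_1(a''b''^T)_2&=c'(a',b)\,c(a'',b')\otimes ab''^T.\end{aligned} \tag{3.2}$$

If $ab^T$ is a solution and $a$ or $b$ is not periodic, both sides of (1.1) vanish, because their column spaces or their row spaces meet trivially. For $N=4$, regard $a,b$ as $2\times2$ matrices $\hat a,\hat b$. Such a solution then satisfies

$$c'(a,b)\,c(a,b)=\hat a\,\hat b\,\hat a^T\hat b^T=0. \tag{3.3}$$

**Lemma 3.2 (Rectangular spaces of solutions).** *Suppose that $\dim I=\dim K=M$, that $I\ne K$, and that $L(I,K)\subseteq\mathcal Y$. Then $L(I,K)$ is $L_u$ or $L'_u$ for some $u$.*

**Proof.** *The case $N=4$.* By density, (3.3) holds on all of $I\times K^\perp$. Hence $\det\hat a\,\det\hat b$ vanishes there, and one of the planes $I$, $K^\perp$ consists of product vectors. Transposition and conjugation by $J$ each exchange the two families in this case, so we may assume $I=u\otimes V$. For $a=u\otimes f$, equation (3.3) reads

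$$(f^T\hat bf)\,u(\hat bu)^T=0 .$$

Each $\hat b$ is therefore skew or kills $u$. Skew matrices form only a line, so $\hat bu=0$ throughout $K^\perp$. Thus $K=V\otimes u$.

From now on let $N>4$.

*Step 1.* We show that for all $a,a'\in I$ and $b,b'\in K^\perp$,

$$c(a',b)\,c'(a,b')=0=c'(a',b)\,c(a,b'). \tag{3.4}$$

By density we may take $a,b$ non-periodic and $a'\notin\mathbb Ca$. Put $X=ab^T$ and $Z=a'b'^T$. The term linear in $t$ of the gYBE for $X+tZ$ is

$$Z_1X_2X_1+X_1Z_2X_1+X_1X_2Z_1=Z_2X_1X_2+X_2Z_1X_2+X_2X_1Z_2. \tag{3.5}$$

On $\ker X_1\cap\ker X_2$ only the last term of each side survives. These terms have images in $a\otimes E$ and $E\otimes a$, so both vanish on that subspace.

By (3.2), $X_1X_2Z_1=ab'^T\otimes\theta$, where $\theta=c(a,b)c'(a',b)$ does not depend on $b'$. Suppose that $\theta\neq0$ for generic $a,a',b$, and let $e^T$ be a nonzero row of $\theta$. Then $b'\otimes e$ lies in

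$$(\ker X_1\cap\ker X_2)^\perp=(b\otimes E)\oplus(E\otimes b)$$

for every $b'\in K^\perp$. We can thus write $b'\otimes e=b\otimes\xi(b')+\eta(b')\otimes b$ with $\xi,\eta$ linear and $\ker\eta\subseteq\mathbb Cb$. The space $G=\eta(K^\perp)\subseteq E$ satisfies

$$\dim G\ge N-M-1,\qquad G\otimes b\subseteq K^\perp\otimes E .$$

The inequality forces $n=2$. Then $O=V=\mathbb C^2$, $\dim K^\perp=M\ge4$ and $\dim G\ge M-1$.

If $b$ were not a product vector in $O\otimes E$, contracting the last $m$ sites would give $G\otimes O\subseteq K^\perp$. This is impossible because $2(M-1)>M$. So $K^\perp$ consists of product vectors, and (F3) gives $K^\perp=v\otimes E$. But then $G\subseteq v\otimes V^{\otimes(m-1)}$, which has dimension $M/2<M-1$. This contradiction shows that $X_1X_2Z_1=0$. Reversing the order of the sites gives $X_2X_1Z_2=0$.

The left side of (3.5) now vanishes on $\ker X_1$, and the right side on $\ker X_2$. These kernels span the whole space because $b$ is not periodic. Hence both sides are zero. The two remaining terms on the left have images in $a'\otimes E$ and $a\otimes E$, so $X_1Z_2X_1=0$. Likewise $X_2Z_1X_2=0$. By (3.2), this proves (3.4).

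*Step 2.* Let $U$ be the sum of the images of all $c'(a,b)$, and $U'$ that of all $c(a,b)$, for $a\in I$ and $b\in K^\perp$. Let $S,S'\subseteq O$ be minimal with $I\subseteq S\otimes E$ and $I\subseteq E\otimes S'$. Then (3.4) says

$$U\otimes S\subseteq K,\qquad S'\otimes U'\subseteq K. \tag{3.6}$$

For $\zeta\in U^\perp$ and $a\in I$, the vector $u=(\zeta^T\otimes1)a$ satisfies $u\otimes E\subseteq K$, since $\zeta^Tc'(a,b)=0$ for all $b\in K^\perp$. Together with the mirror statement, this gives two alternatives:

- either $I\subseteq U\otimes S'$, or $K=u\otimes E$ for some $u$;
- either $I\subseteq S\otimes U'$, or $K=E\otimes u$ for some $u$.

Suppose $K=u\otimes E$. By (F2) we have $I\subseteq S\otimes U'$, so $U'\ne0$. Then (3.6) gives $S'=\mathbb Cu$, and $L(I,K)=L'_u$. In the same way, $K=E\otimes u$ gives $L(I,K)=L_u$.

In the remaining case $I\subseteq U\otimes S'$ and $I\subseteq S\otimes U'$. These inclusions and (3.6) give

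$$M^2\le\dim U\,\dim U'\,\dim S\,\dim S'\le M^2,$$

so all four inclusions are equalities. It follows that $U\otimes I=K\otimes U'$ and $U\otimes K=I\otimes U'$. Iterating,

$$U^{\otimes2k}\otimes I=I\otimes U'^{\otimes2k},\qquad U^{\otimes2k}\otimes K=K\otimes U'^{\otimes2k}.$$

For $2km\ge l$, both $I$ and $K$ therefore equal the span of the contractions of $U^{\otimes2k}$ to its first $l$ sites. This contradicts $I\ne K$. ∎

## 4 Completeness of the Symmetries

Let $\Phi$ be a linear symmetry. The descending chain of Zariski closed sets $\Phi^k(\mathcal Y)$ stabilizes, so $\Phi(\mathcal Y)=\mathcal Y$. With $F(X)=X_1X_2X_1-X_2X_1X_2$, expansion gives

$$F(X+t1)=F(X)+t\,(X_1^2-X_2^2)+t^2(X_1-X_2). \tag{4.1}$$

### 4.1 The Identity

**Lemma 4.1 (The unique isolated solution).** *The identity is the only isolated point of the projective variety $\mathbb P\mathcal Y$.*

**Proof.** By (F1), the map $X\mapsto X_1-X_2$ is injective on traceless matrices. By (4.1) with $t=1$, the matrix $1+X$ is therefore not a solution for small traceless $X\ne0$. So the identity is isolated.

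Conversely, let $W$ represent an isolated point. For $x\in\mathfrak{sl}(A)$ put $D_k(x)=\sum_jj^kx^{(j)}$. By Theorem 2.1 and isolation, the commutator action of $D_0(x)$ preserves the line $\mathbb CW$. Since $\mathfrak{sl}(A)$ has no nonzero characters, $D_0(x)$ commutes with $W$. Lemma 2.2 now applies with $g=e^{tx}$ and shows that $D_1(x)$ also preserves $\mathbb CW$.

Because $[D_1(x),D_k(y)]=D_{k+1}([x,y])$, every $D_k(x)$ preserves this line. Inverting a Vandermonde matrix, so does every $x^{(j)}$, which again must commute with $W$. The same argument applies to $B$. Thus $W$ commutes with all operators on every block, and is scalar. ∎

It follows that $\Phi(1)$ is scalar. **From now on we rescale so that $\Phi(1)=1$.**

### 4.2 Idempotents and Rank One Solutions

If $\Pi$ is an idempotent solution, (4.1) shows that $\Pi-1$ is a solution. Then both $\Phi(\Pi)$ and $\Phi(\Pi)-1$ are solutions, and (4.1) and (F1) give

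$$\Phi(\Pi)^2-\Phi(\Pi)\in\mathbb C1. \tag{4.2}$$

We apply this to orthogonal sums, a standard device for maps that preserve idempotents [6].

**Lemma 4.2 (Orthogonal idempotents).** *Let $\Pi,\Pi'$ be nonzero idempotents with $\Pi\Pi'=\Pi'\Pi=0$ and $\Pi+\Pi'\ne1$. If $\Pi$, $\Pi'$ and $\Pi+\Pi'$ are solutions, then $p=\Phi(\Pi)$ and $p'=\Phi(\Pi')$ are orthogonal idempotents.*

**Proof.** By (4.2), $p^2=p+\alpha1$ for some scalar $\alpha$, and $pp'+p'p$ is scalar. Taking the commutator of the latter with $p$ gives $0=[p^2,p']=[p,p']$. Hence $pp'=\beta1$ for a scalar $\beta$, and

$$\beta p=p^2p'=\beta1+\alpha p'.$$

The matrices $1,p,p'$ are linearly independent, so $\alpha=\beta=0$. By symmetry $p'$ is also idempotent. ∎

In particular, for any bases of $A$ and $B$, the $N$ matrices $\Phi(\Pi_w)$ are nonzero orthogonal idempotents. Each therefore has rank one.

**Lemma 4.3 (Rank and trace).** *If $X\in L_u$ has rank one, then $\Phi(X)$ has rank one and $\operatorname{tr}\Phi(X)=\operatorname{tr}X$.*

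**Proof.** Write $X=(u\otimes f)b^T$ with $b\in(E\otimes u)^\perp$. The triples $(u,f,b)$ form a vector bundle over $O\setminus\{0\}$, which is irreducible. Having rank at most one and having the required trace are polynomial conditions, and $\Phi$ is injective. It is therefore enough to treat the triples near those of one matrix $\Pi_w$, with $w$ non-periodic. After rescaling, such an $X$ is an idempotent near $\Pi_w$. We must show that $\Phi(X)$ is a rank one idempotent.

Suppose $N>4$. Since $N-M>n$, two non-periodic words share their first $l-m$ sites $u$. Take $w$ to be one of them. The pairing between $u\otimes E$ and $(E\otimes u)^\perp$ has rank at least two for this $u$, and hence for nearby $u$. So $X$ has an orthogonal rank one idempotent in its own space $L_u\subseteq\mathcal Y$. By Lemma 4.2, $\Phi(X)$ is an idempotent. It is close to $\Phi(\Pi_w)$ and so has rank one.

Suppose $N=4$. In any basis of $V$, consider

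$$\Pi=(|12\rangle+t|21\rangle)\langle12|,\qquad \Pi'=|21\rangle(\langle21|-t\langle12|).$$

These are orthogonal idempotents with diagonal sum. For each of them $c=\pm t|1\rangle\langle1|$ and $c'=\pm t|2\rangle\langle2|$, so each is a solution by (3.2). By Lemma 4.2, $\operatorname{tr}\Phi(\Pi)$ is an integer for every $t$. Hence $\operatorname{tr}\Phi(|21\rangle\langle12|)=0$.

Thus $\Phi$ preserves the trace on the whole zero weight space of $\operatorname{End}(V\otimes V)$, in every basis of $V$. These spaces span $\operatorname{End}(V\otimes V)$, because all its irreducible $\mathrm{SL}(2)$ constituents have integer spin. So $\Phi$ preserves the trace everywhere.

By (4.2) and continuity, $\Phi(X)$ is diagonalizable with eigenvalues $\varepsilon,\varepsilon,\varepsilon,1-\varepsilon$ for some small $\varepsilon$. Its trace is $1$, so $\varepsilon=0$. ∎

### 4.3 The Action on $\ker\mu$

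We use the classical description of rank one preservers [7, 8]. Suppose a linear map between spaces of rectangular complex matrices sends rank one matrices to rank one matrices. Then one of the following holds:

1. it is $ab^T\mapsto(\phi a)(\psi b)^T$, with $\phi,\psi$ linear and injective;
2. it is a map of form 1 followed by transposition;
3. its nonzero values have a common one-dimensional column space or a common one-dimensional row space.

**Lemma 4.4 (Rigidity on the kernel).** *On $\ker\mu$, the map $\Phi$ agrees with a map (2.1) having $\kappa=1$.*

**Proof.** *Step 1: the image of $L_u$.* By Lemma 4.3, the description above applies to $\Phi$ on $L_u$. Form 3 would require $M(N-M)=\dim L_u\le N$, so $N=4$. Up to transposition, $ab^T$ would then be a solution for a fixed $a\ne0$ and every $b$. This contradicts (3.3).

Forms 1 and 2 are mutually exclusive closed conditions on $u$, and $\mathbb P(O)$ is connected. After composing with transposition if necessary, form 1 holds for all $u$.

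Now $\Phi(L_u)=L(I,K)$ with $\dim I=\dim K=M$. By (F2) and Lemma 4.3, this space contains a matrix of nonzero trace, so $I\ne K$. By Lemma 3.2 it is some $L_{u'}$ or $L'_{u'}$. By connectedness the same family occurs for all $u$. After conjugating by $J$ if necessary, $\Phi(L_u)=L_{u'}$.

The map $[u]\mapsto[u']$ is an injective holomorphic self-map of $\mathbb P(O)$, hence an automorphism. So we may take $u'=xu$ with $x\in\mathrm{GL}(O)$.

*Step 2: a two-sided multiplication.* The map $\Psi(X)=(x\otimes1)^{-1}\Phi(X)(1\otimes x)$ preserves every $L_u$. Identify $(u\otimes f)(e\otimes v)^T$ with $uv^T\otimes fe^T$, so that $\ker\mu=\mathfrak{sl}(O)\otimes\operatorname{End}E$.

Let $\theta:\mathfrak{sl}(O)\to\mathfrak{sl}(O)$ be a matrix element of $\Psi$ with respect to the second factor. For $v\perp u$ we have $\theta(uv^T)=uz^T$ with $z\perp u$. Linearity in $u\in v^\perp$ shows that $z$ does not depend on $u$, so $z\in\mathbb Cv$. Every rank one nilpotent is thus an eigenvector of $\theta$. These nilpotents form a connected spanning set, so $\theta$ is scalar.

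Consequently $\Psi$ acts only on the factor $\operatorname{End}E$. By form 1, it acts there as $Z\mapsto kZk'^{-1}$ for some $k,k'\in\mathrm{GL}(E)$. Therefore

$$\Phi(X)=PXP'^{-1}\quad\text{on }\ker\mu,\qquad P=x\otimes k,\quad P'=k'\otimes x .$$

*Step 3: $P=P'$.* Put $D=P'^{-1}P-1$. By Lemma 4.3, $\operatorname{tr}(DX)=0$ on $\ker\mu$. Hence there is a linear functional $\ell$ with $\operatorname{tr}(DX)=\ell(\mu X)$ for all $X$.

Choose any bases of $A$ and $B$. For non-periodic words $w,w'$, the relation $\Phi(\Pi_w)\Phi(\Pi_{w'})=\delta_{ww'}\Phi(\Pi_w)$ gives $\Pi_wD\Pi_{w'}=0$.

Write a periodic word as $Q(\alpha,\beta)=e\otimes u_0=u_0\otimes f$, and take a word $u\ne u_0$ of $O$. Then $w=e\otimes u$ and $w'=u\otimes f$ are non-periodic. Let $X$ be the matrix unit sending $w$ to $w'$. Then $\operatorname{tr}(DX)=0$, while (3.1) gives $\mu X=p_\alpha\otimes p_\beta$, where $p_\alpha,p_\beta$ are the diagonal idempotents of $\alpha,\beta$. As the bases vary, these products span $\operatorname{End}(A\otimes B)$. So $\ell=0$ and $P=P'$.

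Finally, $k'\otimes P=k'\otimes x\otimes k=P\otimes k$. By Lemma 3.1, $P$ is a multiple of some $Q(g,h)$. ∎

### 4.4 Proof of Theorem 2.3

By Lemma 4.4 we may assume that $\Phi$ is the identity on $\ker\mu$. Then

$$\Phi(X)=X+\Gamma(\mu X)$$

for a linear map $\Gamma$, and we must show that $\Gamma=0$.

Choose any bases of $A$ and $B$. Let $w=Q(\alpha,\beta)$ be a periodic word and $w'$ a non-periodic one. Both $\Pi_w$ and $\Phi(\Pi_w)$ are annihilated on either side by $\Pi_{w'}=\Phi(\Pi_{w'})$. So is their difference $\Gamma(p_\alpha\otimes p_\beta)$. By linearity we obtain:

$(*)$ *For diagonal $x$ and $y$, the matrix $\Gamma(x\otimes y)$ has nonzero entries only between periodic words.*

Let $(C,C')=(A,B)$ if $s>0$, and $(C,C')=(B,A)$ if $s=0$. Then $\dim C\ge2$, and $C$ occurs at least twice in $\mathcal H$. In what follows $x$ acts on $C$, and $y$ is a fixed diagonalizable operator on $C'$. Such $y$ span $\operatorname{End}C'$.

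Single out two copies of $C$. Let $\gamma(x)\in\operatorname{End}(C\otimes C)$ be any fixed matrix element of $\Gamma(x\otimes y)$ with respect to the other blocks. It is linear in $x$. By $(*)$, for every eigenbasis $(e_i)$ of $x$, it has nonzero entries only between the vectors $e_i\otimes e_i$.

*The case $\dim C\ge3$.* Take $x=vz^T$ with $z^Tv\ne0$. The space $\ker x$ has dimension at least two, and a two-tensor that is diagonal in every basis of such a space is zero. So $\gamma(vz^T)$ has image in $\mathbb C\,v\otimes v$. For independent $v,v'$, the tensor squares of $v$, $v'$ and $v+v'$ are independent. Linearity in $v$ now forces $\gamma=0$, and hence $\Gamma=0$.

*The case $\dim C=2$.* Every basis diagonalizes $1$, so $\gamma(1)=0$. For traceless $x$, the operator $\gamma(x)$ kills $\Lambda^2C$ and maps into $S^2C$. Identify $S^2C$ with $\mathfrak{sl}(C)$ equivariantly. For generic traceless $x$, the support condition says that $\gamma(x)$ kills $x$ and has image orthogonal to $x$ under the trace form.

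The trilinear form $(z,x,z')\mapsto\operatorname{tr}\big(z\cdot\gamma(x)(z')\big)$ on $\mathfrak{sl}(C)$ is therefore alternating, and so is unique up to scale. The map $x\mapsto x\otimes1+1\otimes x$ gives a nonzero form of this kind. Hence, for traceless $x$,

$$\Gamma(x\otimes y)=(x\otimes1+1\otimes x)\otimes\Gamma'(y),$$

where the first factor acts on the two chosen copies of $C$ and $\Gamma'(y)$ acts on the other blocks.

Suppose there is a third copy of $C$, and take $x=\operatorname{diag}(1,-1)$. The first factor is nonzero on both $e_1\otimes e_1$ and $e_2\otimes e_2$. By $(*)$, vectors in the image of $\Gamma'(y)$ must have their third copy in both $\mathbb Ce_1$ and $\mathbb Ce_2$. So $\Gamma'(y)=0$.

Otherwise $\mathcal H=C\otimes C'\otimes C$. Applying Lemma 4.4 to $X\mapsto\Phi(JXJ)$ shows that $\Phi(\ker\mu')$ is $\ker\mu$ or $\ker\mu'$. It is the latter, because $\Phi$ is injective and fixes $\ker\mu$. Now take $X=|1\rangle\langle2|\otimes y\otimes|1\rangle\langle1|$. Then $\mu'X=0$ and $\mu X=|1\rangle\langle2|\otimes y$, so

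$$0=\mu'\Phi(X)=2\,|1\rangle\langle2|\otimes\Gamma'(y).$$

Thus $\Gamma=0$ in every case, and every linear symmetry has the form (2.1).

*The group structure.* The scalar $\kappa$ is determined by the image of $1$. Conjugations are automorphisms of the matrix algebra, whereas transposition is an anti-automorphism. The operator $J$ is not a product over the blocks, and $Q(g,h)$ is scalar only if $g$ and $h$ are. So the data in (2.1) are unique up to rescaling $g$ and $h$. Conjugation by $J$ commutes with the other generators, and transposition acts on $(g,h)$ by inverse transposition. This gives the stated group. ∎

**Remark 4.5.** Invertible affine maps give nothing more. Suppose $R\mapsto\Phi(R)+R_0$ sends $\mathcal Y$ into itself. Since $\mathcal Y$ is a closed cone, $\Phi$ is a linear symmetry and $\mathcal Y+\mathbb CR_0\subseteq\mathcal Y$. Lemma 4.1 makes $R_0$ scalar. By (4.1), $\Pi_w+t1$ is a solution only for $t=0,-1$, so $R_0=0$.

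## 5 Application: Equivalence of Qubit Solutions

The unconstrained symmetries of [4] form a group of dimension $d^{2r}$, counting the scaling. By Theorem 2.3, this is the full linear symmetry group exactly when $m\mid l$. For $d=2$ the dimensions compare as follows.

| $(l,m)$ | $(2,1)$ | $(4,2)$ | $(3,2)$ | $(4,3)$ | $(6,4)$ | $(7,5)$ |
|---|---|---|---|---|---|---|
| Group of [4] | 4 | 16 | 4 | 4 | 16 | 4 |
| Full group | 4 | 16 | 7 | 19 | 31 | 79 |

The additional symmetries can merge a continuum of classes into one. For the $(2,3,2)$-gYBE, consider the following matrices of the extraspecial type of [1]:

$$R(\theta)=\frac{1+iX}{\sqrt2},\qquad X=\sigma^x\otimes(\cos\theta\,\sigma^x+\sin\theta\,\sigma^y)\otimes\sigma^z .$$

Here $X^2=1$ and $X_1X_2=-X_2X_1$. Both sides of (1.1) therefore equal $i(X_1+X_2)/\sqrt2$, and each $R(\theta)$ is a unitary solution.

In a matrix $\kappa(1+i\,x\otimes y\otimes z)$ with $x,y,z$ traceless involutions, the three factors are determined up to sign. The number $(\operatorname{tr}xy)^2+(\operatorname{tr}yz)^2$ is unchanged by scaling, transposition, reversal and conjugation by $k^{\otimes3}$. For $R(\theta)$ it equals $4\cos^2\theta$. The solutions with $0\le\theta\le\pi/2$ are thus pairwise inequivalent under the unconstrained symmetries of [4].

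Under the full group they form a single class, since

$$R(\theta)=Q(1,h)\,R(0)\,Q(1,h)^{-1},\qquad h=e^{-i\theta\sigma^z/2}.$$

## 6 Conclusion

The linear symmetries of the gYBE are governed by the remainder of $l$ modulo $m$. Theorem 2.1 gives the gauge group, which contains the basis relabelings and all the support-preserving site permutations of [4]. By Theorem 2.3, only scaling, transposition and block reversal need to be added. A classification of solutions up to the maps (2.1) therefore cannot be shortened by any further linear or affine symmetry of the equation.

Two questions remain. Our proof relies on singular solutions, so it does not determine the linear maps that are only required to preserve the invertible ones. It would also be useful to have a completeness theorem for twists that depend on the solution.
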